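# A short proof of the planar spectral extremal theorems for one and two cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Lin and Shi proved that, for a class of forbidden graphs $F$ and $n\ge 2.16\times10^{17}$, an $n$-vertex $F$-free planar graph of maximum spectral radius contains $K_{2,n-2}$. From this they determined the extremal graphs for $F=2C_\ell$ and $F=C_\ell$ when $n$ is also exponentially large in $\ell$. We give a short, self-contained proof of all three theorems, based on one summation by parts and one explicit formula for paths. The proof works for $n\ge10^6$ and for all cycle lengths that fit in $n$ vertices.

## 1. Introduction

Write $\rho(G)$ for the adjacency spectral radius of $G$, $G+H$ for the join, and $tG$ for $t$ disjoint copies of $G$. A graph is *$F$-extremal* if it has maximum spectral radius among the $n$-vertex planar graphs with no subgraph isomorphic to $F$. A *linear forest* is a disjoint union of paths, and $P_k$ is the path on $k\ge1$ vertices. For $1\le b\le a<n-2$, put

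$$H(a,b)=P_a\cup\alpha P_b\cup P_\beta,\qquad\text{where } n-2=a+\alpha b+\beta,\quad \alpha\ge 0,\quad 1\le\beta\le b.$$

**Throughout the paper, $n\ge10^6$.**

**Theorem A.** If $F$ is not a subgraph of $K_{2,n-2}$ and $|V(F)|\le n-64\sqrt n$, then every $F$-extremal graph contains $K_{2,n-2}$.

**Theorem B.** For $3\le\ell\le n/2$, the unique $2C_\ell$-extremal graph is $K_2+H(2\ell-3,\ell-2)$.

**Theorem C.** The unique $C_\ell$-extremal graph is

- $K_{2,n-2}$, if $\ell=3$;
- $K_2+H\big(\lceil\frac{\ell-3}2\rceil,\lfloor\frac{\ell-3}2\rfloor\big)$, if $5\le\ell<\frac{2n+5}3$;
- $K_2+(P_{2\ell-n-4}\cup2P_{n-\ell+1})$, if $\frac{2n+5}3\le\ell\le n$.

### Previous results

Tait and Tobin [5] proved that $K_2+P_{n-2}$ maximizes the spectral radius among planar graphs of large order. Liu, Ning and Wang [3] settled that problem for every order. They use the fact that the maximizer is a triangulation, which is not available when a subgraph is forbidden.

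Fang, Lin and Shi [2, Theorems 1.1–1.3] proved the conclusions of Theorems A, B and C for $n\ge2.16\times10^{17}$, under these further hypotheses:

- for A, that $n\ge2|V(F)|$ and $F\subseteq 2K_1+P_{n/2}$;
- for B, that $n\ge9\cdot2^{\ell-1}+3$;
- for C, that $n\ge\max\{9\cdot2^{\lfloor(\ell-1)/2\rfloor}+3,\ \frac{625}{32}\lfloor\frac{\ell-3}2\rfloor^2+2\}$.

Each of the last two hypotheses implies $\ell\le n/2$, and $n-64\sqrt n>0.9n$. So Theorems A–C contain these three theorems in full. The two edge-counting theorems of [2] are separate results, which we neither use nor reprove.

Wang, Huang and Lin [6] obtained Theorem A for connected extremal graphs when $n\ge\max\{2.67\times9^{17},\frac{10}9|V(F)|\}$. Xu, Lin and Fang [7] treated very long cycles. They shortened the structural argument of [2] to four claims about a set of vertices with large eigenvector entries, followed by a case analysis. Zhang [8] combined that argument with estimates for walks in paths and proved Theorem C for $5\le\ell\le n$ and $n\ge1.8\times10^{17}$.

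### What is new

The main contribution is the proof, which simplifies all three stages of the earlier arguments.

1. One summation by parts replaces the analysis of threshold sets in [2, 6, 7, 8]. It shows directly that all eigenvector entries except two are $O(1/\rho)$ (Lemma 1).
2. One test vector then shows that these two vertices are adjacent to all the others (Lemma 2). It needs no degeneracy ordering, plane embedding, connectivity assumption or case analysis.
3. One closed formula replaces the eigenvector inductions of [2, 7] and the walk estimates of [8] (Lemma 3).

To my knowledge, the bound $10^6$, the generality of Theorem A and the full range of $\ell$ in Theorem B are also new.

Several ingredients are known. The plan of finding two heavy vertices and reattaching the exceptional vertices to them comes from [5, 2]. Sums of degrees in planar graphs were studied by Bowen [1]. Inequality (2) below, and the identity $\rho\sum x_i=\sum d_ix_i$, are used in [3, Section 3]. The sum computed in Lemma 3 is the *coronal* of a path, in the sense of McLeman and McNicholas [4]. The moves (M1) and (M2) appear in [2] and [8], respectively.

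We prove everything we use, apart from the Perron–Frobenius theorem, the Rayleigh principle and these textbook facts. A planar graph on $k$ vertices has at most $3k$ edges, has at most $2k$ edges if it is bipartite, and contains no subdivision of $K_5$ or $K_{3,3}$. The graph $K_2+P_{n-2}$ is planar, and $\rho(K_{2,n-2})=\sqrt{2n-4}$.

## 2. The structure theorem

In this section $G$ is any $n$-vertex planar graph with $\rho=\rho(G)\ge\sqrt{2n-4}$. In particular,

$$\rho\ge1.41\sqrt n>1400.$$

Take a nonnegative eigenvector $x$ for $\rho$. Scale it and number the vertices so that $1=x_1\ge x_2\ge\dots\ge x_n$. Let $u,v$ be the first two vertices, let $R$ be their set of common neighbours, and put $s=x_1+x_2$.

**Lemma 1.** We have $s>1.9$, $\;x_3\le15/\rho$, and $|R|\ge n-64\sqrt n$.

*Proof.* Let $d_i$ be the degree of vertex $i$, and put $S=\sum_i x_i$. Summing the eigenvalue equations gives $\rho S=\sum_i d_ix_i$.

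The first $k$ vertices span at most $3k$ edges and send at most $2n$ edges to the other vertices. Hence $T_k=\sum_{i\le k}(d_i-6)$ satisfies $T_k\le2n$. Also $T_1\le n$. With $x_{n+1}=0$, summation by parts gives

$$(\rho-6)S=\sum_{k=1}^nT_k(x_k-x_{k+1})\le n(x_1-x_2)+2nx_2=ns.$$

Since $2n\le\rho^2+4\le(\rho-6)(\rho+7)$, it follows that

$$2S\le(\rho+7)s.\tag{1}$$

The eigenvalue equation at $u$ gives $\rho\le S$. So $s\ge2\rho/(\rho+7)>1.9$.

Next add the eigenvalue equations at the first three vertices. Each entry of $x$ is counted at most twice, except at a common neighbour of all three. There are at most two such neighbours, since $K_{3,3}\not\subseteq G$, and their entries are at most $x_3$. Thus

$$\rho(s+x_3)\le2S+2x_3.\tag{2}$$

By (1) and (2), $(\rho-2)x_3\le7s\le14$. So $x_3\le15/\rho$.

Finally, $d_1+d_2\le n+|R|$, and therefore

$$2n-4\le\rho^2\le\rho S=\sum_i d_ix_i\le d_1+d_2+6nx_3\le n+|R|+\frac{90n}\rho .$$

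As $90n/\rho\le63.9\sqrt n$, this gives $|R|\ge n-64\sqrt n$. ∎

Every vertex other than $u,v$ has at most two neighbours in $R$, since $K_{3,3}\not\subseteq G$. Any cycle in $G[R]$ spans $R$, since otherwise the cycle, $u$, $v$ and one more vertex of $R$ would give a subdivision of $K_5$. So $G[R]$ is a linear forest or a cycle.

Let $W=V(G)\setminus(R\cup\{u,v\})$. Form a graph $G'$ from $G$ as follows:

- delete at most two edges of $G[R]$, so that it becomes a disconnected linear forest;
- delete all edges that meet $W$, and then join every vertex of $W$ to both $u$ and $v$.

Then $G'\subseteq K_2+P_{n-2}$, so $G'$ is planar. Moreover, $G'-W\subseteq G$.

**Lemma 2.** If $W\ne\emptyset$, then $\rho(G')>\rho$.

*Proof.* For a graph $J$ on $V(G)$, put

$$Q_J(y)=2\sum_{ij\in E(J)}y_iy_j-\rho\sum_iy_i^2.$$

Then $Q_G(x)=0$. Let $y$ equal $s/\rho$ on $W$ and agree with $x$ elsewhere. By the Rayleigh principle, it suffices to show that $Q_{G'}(y)>0$. The expressions $Q_{G'}(y)$ and $Q_G(x)$ differ only in the following terms.

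- In $Q_{G'}(y)$, each $w\in W$ and its two edges contribute $2sy_w-\rho y_w^2=s^2/\rho$.
- In $G$, each $w\in W$ has at most one edge to $\{u,v\}$. That edge, if present, and $w$ itself contribute at most $2x_w-\rho x_w^2\le1/\rho$ to $Q_G(x)$.
- The other deleted edges avoid $u$ and $v$. At most $3|W|$ of them lie in $W$, at most $2|W|$ join $W$ to $R$, and at most two lie in $R$. So there are at most $7|W|$ of them. Together they contribute at most $14|W|(15/\rho)^2\le2.25|W|/\rho$ to $Q_G(x)$.

Since $s^2>3.6$, we get $Q_{G'}(y)\ge(s^2-3.25)|W|/\rho>0$. ∎

**Proof of Theorem A.** Let $G$ be $F$-extremal. Since $K_{2,n-2}$ is planar and $F$-free, $\rho(G)\ge\sqrt{2n-4}$, so the lemmas apply.

Suppose that $G'$ contains a copy of $F$. By Lemma 1, $|R|\ge|V(F)|$. So we can replace the vertices of this copy that lie in $W$ by distinct unused vertices of $R$. Their only neighbours in $G'$ were $u$ and $v$, so the result is a copy of $F$ in $G'-W\subseteq G$, a contradiction.

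Thus $G'$ is planar and $F$-free. Lemma 2 now forces $W=\emptyset$, so $K_{2,n-2}\subseteq G$. ∎

## 3. Comparing linear forests

Fix a linear forest $H$ on $n-2$ vertices, with path orders $n_1\ge\dots\ge n_t$, and let $\rho=\rho(K_2+H)$. Since $\rho>1400$, we can write $\rho=q+1/q$ with $0<q<1/4$. For $k\ge0$ put

$$h(k)=\frac{1-q^k}{1+q^{k+1}}.$$

The *cost* $c(L)$ of a linear forest $L$ is the sum of $h(k)$ over its components $P_k$. Note that $h(0)=0$.

**Lemma 3.** If $L$ is a linear forest on $n-2$ vertices and $c(L)<c(H)$, then $\rho(K_2+L)>\rho$.

*Proof.* For a path $P_k$ and $0\le j\le k+1$, put

$$z_j=\frac2{\rho-2}\left(1-\frac{q^j+q^{k+1-j}}{1+q^{k+1}}\right)=\frac{2(1-q^j)(1-q^{k+1-j})}{(\rho-2)(1+q^{k+1})}.$$

Then $z_0=z_{k+1}=0$. For $1\le j\le k$ we have $z_j>0$ and, because $\rho=q+1/q$,

$$\rho z_j=z_{j-1}+z_{j+1}+2.$$

Summing the geometric series gives

$$\sum_{j=1}^kz_j=\frac2{\rho-2}\left(k-\frac{2q}{1-q}\,h(k)\right).$$

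Now let $L$ be any linear forest on $n-2$ vertices, and let $A$ be the adjacency matrix of $K_2+L$. Define a positive vector $y$ by placing $1$ on the two vertices $u,v$ of $K_2$ and $z_1,\dots,z_k$ along each component $P_k$ of $L$. Then $Ay-\rho y$ vanishes on $L$. At both $u$ and $v$ it equals

$$\varepsilon(L)=1-\rho+\frac2{\rho-2}\left(n-2-\frac{2q}{1-q}\,c(L)\right).$$

Taking the inner product with a positive Perron vector $p$ of $K_2+L$ gives

$$\big(\rho(K_2+L)-\rho\big)\,p^{\mathsf T}y=(p_u+p_v)\,\varepsilon(L).$$

The choice $L=H$ shows that $\varepsilon(H)=0$. So $c(L)<c(H)$ implies $\varepsilon(L)>0$, and hence $\rho(K_2+L)>\rho$. ∎

For $k\ge1$, the increments of $h$ satisfy

$$\delta_k:=h(k)-h(k-1)=\frac{q^{k-1}(1-q^2)}{(1+q^k)(1+q^{k+1})}>0,
\qquad
\frac{\delta_{k+1}}{\delta_k}=\frac{q(1+q^k)}{1+q^{k+2}}<\frac12 .$$

To *move a vertex* from one path to another is to shorten the former by one vertex and lengthen the latter by one. Each of the following operations on $H$ lowers the cost, and so strictly increases $\rho(K_2+H)$.

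**(M1)** For $i<j$, move a vertex from path $j$ to path $i$. The cost changes by $\delta_{n_i+1}-\delta_{n_j}<0$.

**(M2)** For $t\ge4$, move a vertex from path $1$ to path $2$, and another from path $t$ to path $3$. The cost changes by

$$-\delta_{n_1}+\delta_{n_2+1}+\delta_{n_3+1}-\delta_{n_t}<2\delta_{n_t+1}-\delta_{n_t}<0.$$

## 4. Proofs of Theorems B and C

For $F=C_3$, apply Theorem A and note that adding any edge to $K_{2,n-2}$ creates a triangle. From now on, either $F=2C_\ell$ with $3\le\ell\le n/2$, or $F=C_\ell$ with $5\le\ell\le n$.

### Which joins are $F$-free

Let $D$ be $K_2$ or $2K_1$. Let $H$ be any linear forest, with path orders $n_1\ge n_2\ge\cdots$, where $n_2=0$ if $H$ is connected. Then

$$D+H\text{ is }2C_\ell\text{-free}\iff n_1\le2\ell-3\ \text{ and }\ n_2\le\ell-2,\tag{3}$$

$$D+H\text{ is }C_\ell\text{-free}\iff n_1+n_2\le\ell-3\qquad(\ell\ge5).\tag{4}$$

For (3), every cycle meets $D$, so two disjoint cycles use one vertex of $D$ each. Thus $2C_\ell\subseteq D+H$ exactly when $2P_{\ell-1}\subseteq H$, that is, when $n_1\ge2\ell-2$ or $n_2\ge\ell-1$.

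For (4), deleting $D$ from an $\ell$-cycle leaves at most two paths, with at least $\ell-2$ vertices in total. This forces $n_1+n_2\ge\ell-2$. Conversely, if $n_1+n_2\ge\ell-2$, then $H$ contains two disjoint nonempty paths with exactly $\ell-2$ vertices in total. The two vertices of $D$ link them into an $\ell$-cycle.

### Reduction to $K_2+H$

Let $G$ be $F$-extremal. Since $K_{2,n-2}$ is $F$-free, Section 2 applies. Put $D=G[\{u,v\}]$.

The $F$-free graph $G'-W$ is the join of $D$ and a disconnected linear forest. Passing to $G'$ only adds isolated vertices to this forest, which changes neither $n_1$ nor $n_2$. So $G'$ is $F$-free by (3) or (4), and Lemma 2 gives $W=\emptyset$.

Thus $G=D+H$ with $H=G[R]$. By (3) or (4), $D+P_{n-2}$ contains $F$. So $H$ is not a cycle, and hence it is a linear forest. The criteria do not depend on $D$, and adding an edge to a connected graph increases its spectral radius. Therefore $D=K_2$.

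Let $n_1\ge\dots\ge n_t$ be the path orders of $H$. By extremality, **no application of (M1) or (M2) to $H$ can leave $K_2+H$ free of $F$.**

**Observation.** Let $1\le b\le a<n-2$. Suppose that $H$ satisfies $n_1\le a$ and $n_2\le b$, and that these two bounds imply the relevant criterion, (3) or (4). Then $H=H(a,b)$.

Indeed, $t\ge2$ because $a<n-2$. Give the first path capacity $a$ and every other path capacity $b$. If some path other than the last were below capacity, (M1) could move a vertex to it from the last path while keeping both bounds. So all paths but the last are full, which means $H=H(a,b)$.

### Proof of Theorem B

By (3), the Observation applies with $a=2\ell-3$ and $b=\ell-2$. ∎

### Proof of Theorem C

Put $a=\lceil\frac{\ell-3}2\rceil$, $b=\lfloor\frac{\ell-3}2\rfloor$ and $r=n-\ell+1\ge1$, so that $n-2=a+b+r$. By (4), $n_1+n_2\le a+b$. Hence $n_2\le b$ and $t\ge3$.

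*Case $t\ge4$.* If $n_1\ge n_2+2$, then after (M2) the two longest paths have orders $n_1-1$ and $n_2+1$. Criterion (4) still holds, a contradiction. So $n_1\le n_2+1$, which gives $n_1\le a$. By the Observation, $H=H(a,b)$. As this forest has at least four components, $r>b$.

*Case $t=3$.* Here $r\le n_3\le n_2\le b$. If $n_3>r$, then (M1) from path $3$ to path $1$ preserves (4). If $n_2>n_3$, then (M1) from path $2$ to path $1$ preserves (4). Therefore $n_2=n_3=r$, and $H=P_{2\ell-n-4}\cup2P_{n-\ell+1}$.

Thus the first case occurs exactly when $r>b$, that is, when $\ell<(2n+5)/3$. ∎

## 5. Two remarks

**Two disjoint cycles of arbitrary lengths.** The forest $H(3,1)$ has no two disjoint edges, so $K_2+H(3,1)$ has no two disjoint cycles. By Theorem B with $\ell=3$, it is the unique spectral maximizer among $n$-vertex planar graphs without two disjoint cycles. This is [2, Corollary 1.1], now for $n\ge10^6$.

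**The order $\sqrt n$ in Theorem A is necessary.** Let $k=n-\lfloor\sqrt n/2\rfloor$, and let $F$ be the star $K_{1,k}$ with one edge added between two leaves. The only $F$-free graph on $n$ vertices that contains $K_{2,n-2}$ is $K_{2,n-2}$ itself. On the other hand, $K_2+(k-2)K_1$ together with $n-k$ isolated vertices is planar and $F$-free. Its spectral radius $\lambda$ satisfies

$$\lambda^2=\lambda+2k-4>\sqrt n+2k-4\ge2n-4.$$

So no $F$-extremal graph contains $K_{2,n-2}$.
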